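\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\title{Talagrand's inequality for generalized Ewens and Mallows permutations, with applications to combinatorial statistics}
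\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove Talagrand's convex distance inequality, in the stronger form of a weak transport-entropy inequality, for two families of non-uniform random permutations. The first is the generalized Ewens distribution, for which the problem was posed by Samson. We obtain a dimension-free inequality under a convolution condition on the cycle weights, satisfied in particular by weights bounded between two positive constants and by regularly varying weights of index less than one. We also construct weights for which even Hamming concentration fails. The second family is the Mallows measure, possibly with one-sided restrictions on the positions. Here the inequality holds with an absolute constant, for every size and every value of the parameter. The proofs rest on a drift condition for the merging of short cycles in the first case, and on an explicit coupling combined with the Carleson embedding in the second. As consequences, we obtain Bernstein-type bounds for suprema of combinatorial sums, for monotone subsequences and for cycle counts.
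\end{abstract}

\tableofcontents

\section{Introduction}

Concentration inequalities on the symmetric group $\Sn$ are a standard tool in the study of rank statistics, sampling without replacement and randomized combinatorial constructions. For a uniform permutation, Maurey \cite{Mau79} showed that functions which are Lipschitz for the Hamming distance have sub-Gaussian fluctuations at scale $\sqrt n$. Talagrand \cite[Theorem 5.1]{Tal95} strengthened this to the convex distance inequality, in which $n$ no longer appears. His result was extended to products of symmetric groups by McDiarmid \cite{McD02} and to locally acting groups by Luczak and McDiarmid \cite{LM03}. For an approach through the entropy method, see \cite{SS20} and the references there.

Less is known for non-uniform permutations. The closest work is that of Samson \cite{Sam17}, which is formulated with a transport cost going back to Marton \cite{Mar96}. For probability measures $\nu_1,\nu_2$ on $\Sn$, let
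\[ \cT(\nu_2|\nu_1)=\min \EE\left[\sum_{i=1}^n \PP\bigl(Y(i)\neq X(i)\mid X\bigr)^2\right], \]
where the minimum is over all couplings of $X\sim\nu_1$ and $Y\sim\nu_2$. Write $H$ for relative entropy. We say that a probability measure $\mu$ on $\Sn$ satisfies $\mathbf T(K)$ if
\begin{equation}\label{eq_T}
\cT(\nu_2|\nu_1)\leq K\bigl(H(\nu_1|\mu)+H(\nu_2|\mu)\bigr)\qquad\text{for all }\nu_1,\nu_2 .
\end{equation}
This property implies the convex distance inequality with constant $K$, as recalled in Theorem \ref{thm_dev}. By \cite[Theorem 1.3]{Sam17}, the uniform measure satisfies $\mathbf T(16)$, and the Ewens measures satisfy $\mathbf T(K)$ with an absolute constant. In the comments following that theorem, Samson poses the problem of extending his inequalities to the \emph{generalized Ewens distribution}, for which the Chinese restaurant construction used in his proof is not available.

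In this article, we answer that question, and we also treat the Mallows measure, which is the usual non-uniform model for ranking data. We begin with the first model. Given positive weights $(\theta_k)_{k\geq1}$, the generalized Ewens distribution is
\begin{equation}\label{eq_ewens}
\mu(x)\propto\prod_{k=1}^n\theta_k^{N_k(x)},\qquad x\in\Sn,
\end{equation}
where $N_k(x)$ is the number of cycles of $x$ of length $k$. Its cycle structure is described in \cite{BUV11,EU14}.

\begin{theorem}\label{thm_ewens}
Let $\mu$ be given by \eqref{eq_ewens}.
\begin{enumerate}
\item[(i)] If $L\geq1$ is such that
\begin{equation}\label{eq_conv}
\sum_{\ell=1}^{k-1}\frac{\theta_\ell\,\theta_{k-\ell}}{\ell^2}\leq L\,\theta_k\qquad\text{for all }2\leq k\leq n,
\end{equation}
then $\mu$ satisfies $\mathbf T(2600L)$.
\item[(ii)] There is a sequence of positive weights such that, for infinitely many $n$, two sets of $\mu$-measure at least $1/3$ lie at Hamming distance at least $n/\log_2 n$. For these $n$, the property $\mathbf T(K)$ requires $K\geq n/(3(\log_2 n)^2)$.
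\end{enumerate}
\end{theorem}

Thus the extension is false for arbitrary weights, and true for a large class of them. This class contains the weights bounded between two positive constants, the logarithmic weights, and the weights $k^\gamma$ for every $\gamma<1$; see Section \ref{sec_ewens}. The two other inequalities of \cite[Theorem 1.3]{Sam17} follow from \eqref{eq_T} by the Cauchy--Schwarz inequality, up to constants, and both fail in the example of part (ii). We do not claim that \eqref{eq_conv} is necessary. In particular, our argument does not decide the case $\theta_k=k^\gamma$ with $\gamma\geq1$.

We turn to the second model. Let $b_1\leq\dots\leq b_n$ be integers with $i\leq b_i\leq n$, and let
\[ S_b=\{x\in\Sn: x(i)\leq b_i\text{ for all }i\}. \]
For $q>0$, the Mallows measure \cite{Mal57} on $S_b$ is
\begin{equation}\label{eq_mallows}
\mu(x)\propto q^{\inv(x)},\qquad x\in S_b,
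\end{equation}
where $\inv(x)$ is the number of pairs $i<j$ with $x(i)>x(j)$. The classical model corresponds to $b_1=n$. Taking $q=1$ gives uniform permutations with one-sided restrictions, which arise in tests for truncated data \cite{EP92,DGH01}.

\begin{theorem}\label{thm_mallows}
For every $n$, every $q>0$ and every $b$, the measure \eqref{eq_mallows} satisfies $\mathbf T(30000)$.
\end{theorem}

We have not tried to optimize the numerical constants. As far as we know, even Maurey's inequality had not been established for Mallows permutations uniformly in $q$. Bhatnagar and Peled \cite{BP15} obtained sub-Gaussian bounds at scale $\sqrt n$ for the length of the longest increasing subsequence. The convex distance inequality of Adamczak and Polaczyk \cite{AP21} for conditioned Bernoulli variables covers the two-valued projections $(\II\{x(i)\leq k\})_{i\leq n}$ of the classical model. For convex distance inequalities under Dobrushin-type conditions, see \cite{Pau14}.

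The difficulty in Theorem \ref{thm_mallows} is that the measure is not invariant under conjugation, and that its product structure is poorly suited to the Hamming distance. The successive relative ranks of a Mallows permutation are independent, but changing one of them by $d$ moves $d+1$ entries. Independence of these ranks does not by itself give concentration: if $x(1)$ is uniform and the other values are in increasing order, the number of fixed points has variance of order $n^2$. We use instead a coupling that changes a rank by a typical amount while moving a bounded expected number of values. A given value may be exposed to such moves at many steps, so that its total exposure is not bounded pointwise. We control it by a martingale form of the Carleson embedding.

Section \ref{sec_cost} contains the notation and an entropy criterion for \eqref{eq_T}. Sections \ref{sec_ewens} and \ref{sec_mallows} are devoted to Theorems \ref{thm_ewens} and \ref{thm_mallows}. Deviation bounds valid for both models are derived in Section \ref{sec_dev} and applied in Sections \ref{sec_sums} and \ref{sec_lis}. The proofs of the intermediate statements are collected in Section \ref{sec_supp}.

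\section{The weak transport cost}\label{sec_cost}

Throughout, $\norm{\cdot}$ is the Euclidean norm, $\nu(f)=\int f\,d\nu$, and $S\subset\Sn$ is the support of $\mu$. For $h:S\to\R$, we write $\mu_h$ for the probability measure proportional to $e^h\mu$. For $x\in S$ and a probability measure $\pi$ on $S$, let $s(x,\pi)\in[0,1]^n$ be the vector
\[ s_i(x,\pi)=\pi\{y: y(i)\neq x(i)\}. \]
Talagrand's convex distance from $x$ to a non-empty set $A\subset S$ is
\[ d_T(x,A)=\min\{\norm{s(x,\pi)}:\pi(A)=1\}. \]

\begin{definition}\label{def_cert}
A \emph{certificate} for $g:S\to\R$ is a map $\alpha:S\to[0,\infty)^n$ such that
\[ g(x)-g(y)\leq\sum_{i=1}^n\alpha_i(x)\,\II\{x(i)\neq y(i)\}\qquad\text{for all }x,y\in S. \]
The pair $(g,\alpha)$ is \emph{admissible} if, in addition, $\alpha_i(x)\leq1/100$ for all $i$ and $x$.
\end{definition}

Admissibility bounds each coordinate of $\alpha$, but it does not give a dimension-free bound on $\norm\alpha$. A restriction of this type appears in the modified logarithmic Sobolev inequality of Bobkov and Ledoux \cite{BL97}. The next proposition shows that it is enough to consider admissible pairs.

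\begin{proposition}\label{prop_crit}
Let $C\geq25$. Assume that every admissible pair $(g,\alpha)$ satisfies
\begin{equation}\label{eq_up}
H(\mu_g|\mu)\leq C\,\mu_g(\norm\alpha^2).
\end{equation}
Assume also that one of the following two inequalities holds for all admissible pairs:
\begin{align}
H(\mu_{-g}|\mu)&\leq C\,\mu_{-g}(\norm\alpha^2),\label{eq_low1}\\
\log\mu\bigl(e^{\mu(g)-g}\bigr)&\leq C\,\mu(\norm\alpha^2).\label{eq_low2}
\end{align}
Then $\mu$ satisfies $\mathbf T(24C)$.

If $S=\Sn$, if $\mu$ is invariant under conjugation, and if the assumptions hold whenever $g$ is a class function, then \eqref{eq_T} holds with $K=24C$ for all conjugation-invariant $\nu_1,\nu_2$.
\end{proposition}

The proof, given in Section \ref{ssec_crit}, adapts the Hamilton--Jacobi argument of Bobkov, Gentil and Ledoux \cite{BGL01} to the weak infimum convolutions studied in \cite{GRST17}.

We will use two further facts. The first is the triangle inequality
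\begin{equation}\label{eq_triangle}
\cT(\nu_3|\nu_1)^{1/2}\leq\cT(\nu_2|\nu_1)^{1/2}+\cT(\nu_3|\nu_2)^{1/2}.
\end{equation}
To prove it, glue two optimal couplings into a Markov chain $(X,Y,Z)$. Then
\[ \PP(Z(i)\neq X(i)\mid X)\leq\PP(Y(i)\neq X(i)\mid X)+\EE\bigl[\PP(Z(i)\neq Y(i)\mid Y)\mid X\bigr], \]
and the inequalities of Minkowski and Jensen give \eqref{eq_triangle}. The second fact concerns the function $\psi(u)=e^u-1-u$. Its Legendre transform at $v\geq-1$ is $(1+v)\log(1+v)-v\leq v^2$, so that
\begin{equation}\label{eq_young}
uv\leq\psi(u)+v^2\qquad(u\in\R,\ v\geq-1).
\end{equation}

\section{Concentration under cycle weights}\label{sec_ewens}

\subsection{The convolution condition}

Like the measure \eqref{eq_ewens}, Condition \eqref{eq_conv} is unchanged when $\theta_k$ is replaced by $t^k\theta_k$. It holds with $L$ independent of $n$ in the following cases.
\begin{itemize}
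\item Suppose that $\Sigma=\sum_{k\geq1}\theta_k/k^2$ is finite and that $\theta_j\leq D\theta_k$ whenever $k/2\leq j\leq k$. In \eqref{eq_conv}, a term with $\ell\leq k/2$ is at most $D\theta_k\theta_\ell/\ell^2$, and a term with $\ell>k/2$ is at most $D\theta_k\theta_{k-\ell}/(k-\ell)^2$. So $L=\max(1,2D\Sigma)$ works. This covers weights bounded between two positive constants, with no further regularity, and all regularly varying weights of index $\gamma<1$.
\item Suppose that $\theta_j\theta_k\leq\theta_{j+k}$ for all $j,k$. Then $L=2$ works. This covers $\theta_k=e^{-k^\beta}$ for $0<\beta\leq1$ and $\theta_k=e^{k^\beta}$ for $\beta\geq1$.
\end{itemize}
For constant weights $\theta_k=\theta$, our constant grows with $\theta$, whereas that of \cite{Sam17} does not.

\subsection{Proof steps for Theorem \ref{thm_ewens}}

The construction for part (ii) is in Section \ref{ssec_counter}. For part (i), the first step is a reduction to class functions, based on Samson's inequality for the uniform measure.

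\begin{lemma}\label{lem_class}
The uniform measure on any conjugacy class of $\Sn$ satisfies $\mathbf T(64)$.
\end{lemma}

The second step bounds the cost of moving between classes. Let $\ell_i(x)$ be the length of the cycle of $x$ containing $i$, and set
\[ \Lambda(x)=\sum_{i=1}^n\frac1{\ell_i(x)^2}=\sum_{k=1}^n\frac{N_k(x)}k . \]
A cycle of length $k$ can be cut at a uniformly chosen point, at a squared cost of $1/k$. For this reason the relevant quantity is $\Lambda$, and not the number of cycles.

\begin{lemma}\label{lem_cut}
If $g$ is a class function with certificate $\alpha$, then for all $x,y\in\Sn$,
\[ g(x)-g(y)\leq\norm{\alpha(x)}\sqrt{2\Lambda(x)+2\Lambda(y)} . \]
\end{lemma}

This controls $g$ on a sublevel set of $\Lambda$. Outside that set, we merge a short cycle into another cycle. Condition \eqref{eq_conv} ensures that the mass sent to any permutation by this move is a small fraction of its own mass. The two ingredients are then combined as in the Lyapunov approach to Poincar\'e inequalities \cite{BBCG08}.

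\begin{proposition}\label{prop_drift}
Assume \eqref{eq_conv}. Let $(g,\alpha)$ be admissible, with $g$ a class function, and let $\nu$ be either $\mu$ or $\mu_g$. Then
\[ \log\nu\bigl(e^{\nu(g)-g}\bigr)\leq100L\,\nu(\norm\alpha^2). \]
\end{proposition}

These three statements are proved in Section \ref{ssec_ewens}.

\begin{proof}[Proof of Theorem \ref{thm_ewens}(i)]
For $\nu=\mu$, Proposition \ref{prop_drift} is \eqref{eq_low2}. For $\nu=\mu_g$, we have $\nu(e^{-g})=1/\mu(e^g)$, so its left-hand side equals $H(\mu_g|\mu)$ and it is \eqref{eq_up}. By Proposition \ref{prop_crit}, Inequality \eqref{eq_T} holds with $K=2400L$ for conjugation-invariant measures.

For an arbitrary $\nu$, let $\bar\nu$ be the conjugation-invariant measure giving the same mass as $\nu$ to each class. Since $\mu$ is invariant,
\[ H(\nu|\mu)=H(\nu|\bar\nu)+H(\bar\nu|\mu). \]
Applying Lemma \ref{lem_class} within each class, we see that $\cT(\bar\nu|\nu)$ and $\cT(\nu|\bar\nu)$ are both at most $64H(\nu|\bar\nu)$. We now use \eqref{eq_triangle} along $\nu_1,\bar\nu_1,\bar\nu_2,\nu_2$, followed by the Cauchy--Schwarz inequality. This gives \eqref{eq_T} with $K=64+2400L+64\leq2600L$.
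\end{proof}

\section{Concentration under the Mallows measure}\label{sec_mallows}

In this section $\mu$ is given by \eqref{eq_mallows}. By Proposition \ref{prop_crit}, Theorem \ref{thm_mallows} follows from the next entropy inequality.

\begin{theorem}\label{thm_entropy}
For every admissible pair $(g,\alpha)$ and for $h\in\{g,-g\}$,
\[ H(\mu_h|\mu)\leq1250\,\mu_h(\norm\alpha^2). \]
\end{theorem}

\subsection{Proof steps for Theorem \ref{thm_entropy}}

We reveal the permutation $\sigma$ from left to right, and write $\cF_i$ for the $\sigma$-algebra generated by $\sigma(1),\dots,\sigma(i)$. Put $\rho=\min(q,1/q)$.

Fix $i$ and a possible value of the prefix $(\sigma(1),\dots,\sigma(i-1))$. Call \emph{available} the $m=b_i-i+1$ elements of $\{1,\dots,b_i\}$ that do not occur in the prefix. List them as $v_1,\dots,v_m$, in increasing order if $q\leq1$ and in decreasing order if $q>1$. Conditionally on the prefix, let $p_r$ be the $\mu$-probability that $\sigma(i)=v_r$, and let $\mu^r$ be the law of $\sigma$ given this event.

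\subsubsection{A coupling of the conditional laws}

For distinct $r,s\in\{1,\dots,m\}$, define
\[ \eta^{rs}_k=\begin{cases}1&\text{if }k\in\{r,s\},\\ 1-\rho&\text{if $k$ lies strictly between $r$ and $s$},\\ 0&\text{otherwise.}\end{cases} \]

\begin{lemma}\label{lem_coupling}
We have $p_{r+1}=\rho\,p_r$ for $r<m$. Moreover, for $r\neq s$, there exist $X\sim\mu^r$, $Y\sim\mu^s$ and independent Bernoulli variables $\xi_1,\dots,\xi_m$ with means $\eta^{rs}_k$, independent of $X$, such that
\[ \{v: Y^{-1}(v)\neq X^{-1}(v)\}\subset\{v_k:\xi_k=1\}. \]
\end{lemma}

The coupling is built from Metropolis moves on adjacent transpositions, which Diaconis and Ram \cite{DR00} identified with the generators of the Iwahori--Hecke algebra. Its useful feature is that the values which may move are selected independently of $X$.

\subsubsection{An entropy inequality for one rank}

Let $W$ be the least positive integer with $\rho^W\leq1/4$, and $W=\infty$ if $\rho=1$. When $W$ is finite, $\rho^{W-1}>1/4$, and therefore
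\begin{equation}\label{eq_W}
(W-1)(1-\rho)\leq\log4\leq1.4 .
\end{equation}
Put $w=\min(W,m)$ and, for $r\neq s$,
\[ \kappa_{rs}=\frac{10}w\,\II\{r,s\leq w\}+4\,\II\{|r-s|=W\}. \]
The following lemma is a version of the inequality of \cite{BL97} for the truncated geometric law, in which the steps have length up to $W$. As usual, $\Ent_p(F)=p(F\log F)-p(F)\log p(F)$.

\begin{lemma}\label{lem_rank}
Let $F_1,\dots,F_m$ be positive numbers such that $F_r\leq2F_s$ whenever $|r-s|\leq W$. Then
\[ \Ent_p(F)\leq\sum_{r<s}(p_r\wedge p_s)\,\kappa_{rs}\,\frac{(F_r-F_s)^2}{F_r\wedge F_s}. \]
\end{lemma}

\subsubsection{Summing over the positions}

Let $\nu=\mu_h$. It is convenient to index the certificate by values, so we set
\[ \beta_v(x)=\alpha_{x^{-1}(v)}(x),\qquad M_{i,v}=\EE_\nu[\beta_v(\sigma)\mid\cF_i]. \]
Lemmas \ref{lem_coupling} and \ref{lem_rank} bound the entropy in terms of these martingales.

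\begin{proposition}\label{prop_step}
There are $\cF_i$-measurable random variables $\omega_{i,v}\in[0,18]$, for $1\leq i,v\leq n$, such that
\begin{equation}\label{eq_hazard}
\EE_\nu[\omega_{i,v}\mid\cF_{i-1}]\leq58\,\nu(\sigma(i)=v\mid\cF_{i-1})
\end{equation}
and
\begin{equation}\label{eq_step}
H(\nu|\mu)\leq4\sum_{v=1}^n\EE_\nu\left[\sum_{i=1}^n\omega_{i,v}M_{i,v}^2\right].
\end{equation}
\end{proposition}

The sum $\sum_i\omega_{i,v}$ can be large when $v$ remains available for a long time. However, \eqref{eq_hazard} compares each term with the probability that $v$ is placed at that step, and $v$ is placed only once. This is the setting of the Carleson embedding \cite{Car62}, in the following classical martingale form (see for instance \cite{Gar73}).

\begin{lemma}\label{lem_carleson}
Let $(M_i)_{i\leq n}$ be a square-integrable martingale and let $(\omega_i)_{i\leq n}$ be non-negative and adapted. If $\EE[\sum_{j\geq i}\omega_j\mid\cF_i]\leq B$ for every $i$, then
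\[ \EE\left[\sum_{i=1}^n\omega_iM_i^2\right]\leq4B\,\EE[M_n^2]. \]
\end{lemma}

The four statements above are proved in Section \ref{ssec_mallows}.

\begin{proof}[Proof of Theorem \ref{thm_entropy}]
Fix $v$. By \eqref{eq_hazard},
\[ \EE_\nu\Bigl[\sum_{j\geq i}\omega_{j,v}\Bigm|\cF_i\Bigr]\leq18+58\sum_{j>i}\nu(\sigma(j)=v\mid\cF_i)\leq76 . \]
Lemma \ref{lem_carleson} and \eqref{eq_step} give
\[ H(\nu|\mu)\leq4\cdot4\cdot76\sum_{v=1}^n\nu(\beta_v^2)=1216\,\nu(\norm\alpha^2). \qedhere \]
\end{proof}

\section{Deviation bounds}\label{sec_dev}

We record the consequences of \eqref{eq_T} that are needed in the applications. They are obtained by Marton's argument \cite{Mar96}. Similar statements for the uniform and Ewens measures appear in \cite{Sam17}.

\begin{theorem}\label{thm_dev}
Suppose that $\mu$ satisfies $\mathbf T(K)$.
\begin{enumerate}
\item[(i)] For every non-empty $A\subset S$,
\[ \mu(A)\int\exp\bigl(d_T(x,A)^2/K\bigr)\,d\mu(x)\leq1 . \]
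\item[(ii)] If $f$ has a certificate with $\norm\alpha\leq D$, then for all $u>0$,
\[ \mu\bigl(|f-\mu(f)|>u\bigr)\leq2\exp\bigl(-u^2/(KD^2)\bigr). \]
\item[(iii)] Let $Z$ and $V$ be two functions, each having a certificate with $\norm\alpha^2\leq V$. Then $\var_\mu(Z)\leq K\mu(V)/2$. Moreover, for all $u>0$, each of the inequalities
\[ Z\leq\mu(Z)+\sqrt{2K\mu(V)u}+Ku,\qquad Z\geq\mu(Z)-\sqrt{K\mu(V)u} \]
holds with probability at least $1-e^{-u}$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{ssec_dev}. In the next two sections, $\sigma$ has either the law \eqref{eq_ewens} under Condition \eqref{eq_conv}, in which case $K=2600L$, or the law \eqref{eq_mallows}, in which case $K=30000$.

\section{Application I: Convex functions and combinatorial sums}\label{sec_sums}

For uniform permutations, the following bound was derived from Talagrand's theorem by Adamczak, Chafa\"{\i} and Wolff \cite{ACW16}.

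\begin{corollary}\label{cor_convex}
Let $z\in[0,1]^n$, let $\Phi:\R^n\to\R$ be convex and $D$-Lipschitz, and set $f(\sigma)=\Phi(z_{\sigma(1)},\dots,z_{\sigma(n)})$. For all $u>0$,
\[ \PP\bigl(|f(\sigma)-\EE f(\sigma)|>u\bigr)\leq2\exp\bigl(-u^2/(KD^2)\bigr). \]
\end{corollary}

\begin{proof}
The absolute values of the coordinates of a subgradient of $\Phi$ form a certificate for $f$, of norm at most $D$.
\end{proof}

Suprema of combinatorial sums satisfy a Bernstein-type inequality.

\begin{corollary}\label{cor_sums}
Let $\cA$ be a finite non-empty set of $n\times n$ matrices with entries in $[0,1]$, and let
\[ Z=\max_{a\in\cA}\sum_{i=1}^na_{i,\sigma(i)},\qquad V=\max_{a\in\cA}\sum_{i=1}^na_{i,\sigma(i)}^2 . \]
For all $u>0$, with probability at least $1-2e^{-u}$,
\[ -\sqrt{Ku\,\EE V}\leq Z-\EE Z\leq\sqrt{2Ku\,\EE V}+Ku . \]
\end{corollary}

\begin{proof}
If $a$ attains the maximum defining $Z$ at $x$, then $\alpha_i(x)=a_{i,x(i)}$ defines a certificate with $\norm\alpha^2\leq V$. The same argument applies to $V$, since $a_{i,j}^4\leq a_{i,j}^2$.
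\end{proof}

In tests of independence for data truncated on one side, the conditional null distribution is uniform on a set of the form $S_b$, after sorting the observations \cite{EP92,DGH01}. Corollary \ref{cor_sums} therefore bounds the null quantiles of linear rank statistics and of their suprema, with constants that do not depend on the truncation pattern.

\section{Application II: Monotone subsequences and short cycles}\label{sec_lis}

\begin{corollary}\label{cor_lis}
Let $Z$ be the length of the longest increasing subsequence of $\sigma$, the length of its longest decreasing subsequence, or the number of points lying in cycles whose lengths belong to a prescribed set. Then $\var(Z)\leq K\,\EE Z/2$ and, for all $u>0$, with probability at least $1-2e^{-u}$,
\[ -\sqrt{Ku\,\EE Z}\leq Z-\EE Z\leq\sqrt{2Ku\,\EE Z}+Ku \]
in the first two cases. In the third case, if all prescribed lengths are at most $k$, the variance bound and these deviation bounds are asserted for $Z/k^2$ in place of $Z$.
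\end{corollary}

\begin{proof}
In the first two cases, the indicator of the positions of an optimal subsequence is a certificate with $\norm\alpha^2=Z$. In the third case, let $I(x)$ be the set of points counted by $Z(x)$. A cycle of $x$ remains a cycle of $y$ unless $x$ and $y$ differ at one of its points. Hence $k^{-1}\II\{i\in I(x)\}$ is a certificate for $Z/k^2$, with squared norm $Z/k^2$. Theorem \ref{thm_dev}(iii) applies in each case.
\end{proof}

For the classical Mallows measure, Bhatnagar and Peled \cite{BP15} proved that the length of the longest increasing subsequence has variance at most $n-1$, and mean of order $n\sqrt{1-q}$ when $1/2\leq q\leq1-4/n$. In that range, Corollary \ref{cor_lis} bounds the variance by a constant times $n\sqrt{1-q}$. This general bound should not be expected to be sharp for that particular statistic, since it is already not sharp for uniform permutations.

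\section{Supplementary material}\label{sec_supp}

\subsection{Proof of Proposition \ref{prop_crit}}\label{ssec_crit}

For $\varphi:S\to\R$ and $t>0$, define
\[ Q_t\varphi(x)=\min_\pi\Bigl\{\pi(\varphi)+\frac1t\norm{s(x,\pi)}^2\Bigr\}, \]
where $\pi$ ranges over the probability measures on $S$. Choose a minimizer $\pi_{t,x}$ and write $s^t(x)=s(x,\pi_{t,x})$. Note that $Q_t\varphi\leq\varphi$.

\medskip\noindent\underline{Step 1: the map $2s^t/t$ is a certificate for $Q_t\varphi$.}
Fix $x,y\in S$ and put $\pi=\pi_{t,x}$, $\pi'=\pi_{t,y}$, $s=s^t(x)$ and $s'=s(x,\pi')$. The first-order optimality condition at $\pi$ reads
\[ \pi'(\varphi)-\pi(\varphi)+\frac2t\langle s,s'-s\rangle\geq0 . \]
Hence
\[ Q_t\varphi(x)\leq\pi'(\varphi)+\frac1t\sum_{i=1}^n(2s_is_i'-s_i^2). \]
If $x(i)=y(i)$, the $i$-th term of the sum is at most $(s_i')^2=s^t_i(y)^2$. Otherwise, it is at most $2s_i$. Therefore
\[ Q_t\varphi(x)\leq Q_t\varphi(y)+\frac2t\sum_{i=1}^ns^t_i(x)\,\II\{x(i)\neq y(i)\}. \]

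\medskip\noindent\underline{Step 2: an exponential inequality.}
The function $t\mapsto Q_t\varphi(x)$ is locally Lipschitz. At a point of differentiability, its derivative is $-\norm{s^t(x)}^2/t^2$, because the smooth function $u\mapsto\pi_{t,x}(\varphi)+\norm{s^t(x)}^2/u$ lies above it and agrees with it at $u=t$.

Put $c=1/(8C)$ and $\lambda(t)=c(t-2)$. For $t\in[1,3]$, define
\[ G(t)=\frac1{\lambda(t)}\log\mu\bigl(e^{\lambda(t)Q_t\varphi}\bigr)\quad(t\neq2),\qquad G(2)=\mu(Q_2\varphi). \]
This function is continuous on $[1,3]$ and locally Lipschitz away from $2$. With $\nu_t=\mu_{\lambda(t)Q_t\varphi}$, we have almost everywhere
\[ G'(t)=\frac c{\lambda(t)^2}H(\nu_t|\mu)-\frac1{t^2}\nu_t(\norm{s^t}^2). \]
By Step 1, the function $|\lambda(t)|Q_t\varphi$ has the certificate $2|\lambda(t)|s^t/t$, whose coordinates are at most $2c\leq1/100$. For $t>2$, Inequality \eqref{eq_up} thus gives
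\[ G'(t)\leq\frac{4cC-1}{t^2}\,\nu_t(\norm{s^t}^2)\leq0 , \]
so that $G(3)\leq G(2)$. Under \eqref{eq_low1}, the same computation for $t<2$ gives $G(2)\leq G(1)$. Under \eqref{eq_low2}, we reach the same conclusion by taking $g=cQ_1\varphi$:
\[ G(1)\geq\mu(Q_1\varphi)-4cC\,\mu(\norm{s^1}^2)=\mu\Bigl(Q_1\varphi-\frac12\norm{s^1}^2\Bigr)\geq\mu(Q_2\varphi). \]
In both cases $G(3)\leq G(1)$. Since $Q_1\varphi\leq\varphi$, it follows that $\mu(e^{cQ_3\varphi})\mu(e^{-c\varphi})\leq1$. Replace $\varphi$ by $\varphi/c$ and note that $cQ_3(\varphi/c)=Q_K\varphi$, with $K=3/c=24C$. We obtain
\begin{equation}\label{eq_tau}
\mu\bigl(e^{Q_K\varphi}\bigr)\,\mu\bigl(e^{-\varphi}\bigr)\leq1 .
\end{equation}

\medskip\noindent\underline{Step 3: duality.}
We may assume that $\nu_1$ and $\nu_2$ are supported on $S$. Writing the marginal constraint as a supremum over $\varphi$, we have
\begin{align*}
\frac1K\cT(\nu_2|\nu_1)&=\min_{(\pi_x)}\sup_\varphi\Bigl\{\sum_x\nu_1(x)\Bigl(\pi_x(\varphi)+\frac1K\norm{s(x,\pi_x)}^2\Bigr)-\nu_2(\varphi)\Bigr\}\\
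&=\sup_\varphi\bigl\{\nu_1(Q_K\varphi)-\nu_2(\varphi)\bigr\}.
\end{align*}
The minimax theorem applies because the kernels $(\pi_x)$ form a compact convex set, and the expression is continuous and convex in the kernel and affine in $\varphi$. The entropy inequality $\nu(f)\leq H(\nu|\mu)+\log\mu(e^f)$, applied twice, and \eqref{eq_tau} give
\[ \nu_1(Q_K\varphi)-\nu_2(\varphi)\leq H(\nu_1|\mu)+H(\nu_2|\mu). \]
This proves the first assertion.

For the second, let $\nu_1,\nu_2$ be invariant under conjugation. The functional $\varphi\mapsto\nu_1(Q_K\varphi)-\nu_2(\varphi)$ is concave and invariant, so averaging $\varphi$ over conjugations does not decrease it. The supremum may therefore be restricted to class functions. If $\varphi$ is a class function, so is every $Q_t\varphi$, and Step 2 uses the assumptions only for class functions. \qed

\subsection{Proofs related to Section \ref{sec_ewens}}\label{ssec_ewens}

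\begin{proof}[Proof of Lemma \ref{lem_class}]
Fix $x_0$ in the class. The map $\tau\mapsto\tau x_0\tau^{-1}$ sends the uniform measure on $\Sn$ to the uniform measure on the class. Lift $\nu_1$ and $\nu_2$ to $\Sn$ by composing their densities with this map. This preserves their relative entropies $H_1$ and $H_2$.

By \cite[Theorem 1.3(b)]{Sam17}, the lifted measures have a coupling $(\tau,\tau')$ such that the variables $a_k=\PP(\tau'(k)\neq\tau(k)\mid\tau)$ satisfy
\[ \EE\norm a^2\leq8\bigl(\sqrt{H_1}+\sqrt{H_2}\bigr)^2\leq16(H_1+H_2). \]
Set $X=\tau x_0\tau^{-1}$ and $Y=\tau'x_0\tau'^{-1}$. If $\tau$ and $\tau'$ agree at both $k$ and $x_0(k)$, then $X$ and $Y$ agree at $\tau(k)$. Hence
\[ \sum_{i=1}^n\PP(Y(i)\neq X(i)\mid\tau)^2\leq\sum_{k=1}^n(a_k+a_{x_0(k)})^2\leq4\norm a^2 . \]
By Jensen's inequality, conditioning on $X$ instead of $\tau$ does not increase the expectation of the left-hand side.
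\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_cut}]
Choose a uniform point in each cycle of $x$, and write that cycle as a word ending at the chosen point. Place these words one after another around a circle. This defines an $n$-cycle $z$, and $z(i)=x(i)$ unless $i$ is a chosen point. The latter event has probability $1/\ell_i(x)$.

Let $N$ be the number of cycles of $y$. Starting from an independent uniform point, cut the circle into $N$ consecutive arcs whose lengths are the cycle lengths of $y$, and close each arc into a cycle. The resulting permutation $Y$ is conjugate to $y$. We have $Y(i)=z(i)$ unless $i$ ends an arc, which has probability $N/n$.

Since $g(Y)=g(y)$, taking expectations in Definition \ref{def_cert} gives
\[ g(x)-g(y)\leq\sum_{i=1}^n\alpha_i(x)\Bigl(\frac1{\ell_i(x)}+\frac Nn\Bigr)\leq\norm{\alpha(x)}\sqrt{2\Lambda(x)+2N^2/n}. \]
Finally, $N^2\leq\bigl(\sum_kkN_k(y)\bigr)\bigl(\sum_kN_k(y)/k\bigr)=n\Lambda(y)$.
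\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_drift}]
Put $M=20L$ and $B=\{\Lambda\leq M\}$. This set contains the $n$-cycles, so we may define $g_*=\min_Bg$. Set
\[ R=\nu\bigl(\psi(g_*-g)\bigr),\qquad A=\nu(\norm\alpha^2). \]
Using $\log u\leq u-1$, we have
\[ \log\nu\bigl(e^{\nu(g)-g}\bigr)=\nu(g-g_*)+\log\nu\bigl(e^{g_*-g}\bigr)\leq R . \]
It is thus enough to prove that $R\leq100LA$.

\medskip\noindent\underline{Step 1: inside $B$.}
For $x\in B$, Lemma \ref{lem_cut} gives $0\leq g(x)-g_*\leq2\sqrt M\norm{\alpha(x)}$. Since $\psi(u)\leq u^2/2$ for $u\leq0$,
\begin{equation}\label{eq_inside}
\psi(g_*-g(x))\leq2M\norm{\alpha(x)}^2 .
\end{equation}

\medskip\noindent\underline{Step 2: a merging move outside $B$.}
Let $x\notin B$. At most one cycle of $x$ is longer than $n/2$, so
\[ \Lambda'(x):=\sum_{i:\,\ell_i(x)\leq n/2}\ell_i(x)^{-2}\geq\Lambda(x)-1\geq M/2 . \]
Choose $i$ among the indices in this sum, with probability $\ell_i(x)^{-2}/\Lambda'(x)$. Then choose $j$ uniformly outside the cycle of $i$, and move to $x\circ(i\,j)$. This merges the cycles of $i$ and $j$, and changes $x$ at exactly two points. Call the resulting kernel $P$. Each possible ordered pair $(i,j)$ has probability at most $4/(Mn\,\ell_i(x)^2)$.

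Now fix $y$ and $i$, and let $k=\ell_i(y)$. For each $\ell<k$, there is exactly one $j$ in the cycle of $i$ such that $x=y\circ(i\,j)$ has $\ell_i(x)=\ell$. For this $x$, we have $\mu(x)/\mu(y)=\theta_\ell\theta_{k-\ell}/\theta_k$. Every move leading to $y$ arises in this way. Summing over $\ell$ by \eqref{eq_conv}, and then over $i$, gives
\[ \sum_{x\notin B}\mu(x)P(x,y)\leq\frac{4L}M\,\mu(y)=\frac15\,\mu(y). \]
When $P(x,y)>0$, admissibility gives $|g(x)-g(y)|\leq1/50$. Since $e^{1/50}/5\leq1/4$, both choices of $\nu$ satisfy
\begin{equation}\label{eq_mass}
\sum_{x\notin B}\nu(x)P(x,y)\leq\frac14\,\nu(y)\qquad\text{for all }y .
\end{equation}

\medskip\noindent\underline{Step 3: conclusion.}
For real $a$ and $u$, we have the identity
\[ \psi(a+u)=e^u\psi(a)+\psi(u)+a(e^u-1). \]
Let $|u|\leq1/50$. By \eqref{eq_young}, applied to the product of $a$ and $2(e^u-1)$, the last term is at most $\psi(a)/2+2(e^u-1)^2$. Therefore
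\[ \psi(a+u)\leq2\psi(a)+3u^2 . \]
If $P(x,y)>0$, then $x$ and $y$ differ at two points, so that $(g(x)-g(y))^2\leq2\norm{\alpha(x)}^2+2\norm{\alpha(y)}^2$. It follows that
\[ \psi(g_*-g(x))\leq2\psi(g_*-g(y))+6\norm{\alpha(x)}^2+6\norm{\alpha(y)}^2 . \]
Multiply by $\nu(x)P(x,y)$ and sum over $x\notin B$ and over $y$. Together with \eqref{eq_inside} and \eqref{eq_mass}, this yields
\[ R\leq2MA+\frac R2+6A+\frac32A . \]
Thus $R\leq(80L+15)A\leq100LA$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_ewens}(ii)}\label{ssec_counter}

Let $n_1=1$ and $n_{j+1}=2^{n_j}$. Set $\theta_1=1$, and suppose that the weights have been defined up to index $n_j$. Write $n=n_{j+1}$. Let $A\subset\Sn$ be the set of permutations all of whose cycles have length at most $n_j$, and let $A'$ be the set of $n$-cycles.

The total unnormalized weight $a>0$ of $A$ is already determined. Choose $\theta_n$ so that $A'$ also has total weight $a$. Every remaining permutation has a cycle whose length lies strictly between $n_j$ and $n$. We can therefore choose the weights of these lengths positive and so small that the remaining permutations have total weight at most $a$. Then $\mu(A)$ and $\mu(A')$ are at least $1/3$.

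An element of $A$ has at least $n/n_j=n/\log_2n$ cycles, and it differs from any $n$-cycle at some point of each of them. This proves the claim about the Hamming distance. Let $\nu_1$ and $\nu_2$ be $\mu$ conditioned on $A$ and on $A'$. By the Cauchy--Schwarz inequality, $\cT(\nu_2|\nu_1)\geq n/(\log_2n)^2$, while $H(\nu_1|\mu)+H(\nu_2|\mu)\leq2\log3\leq3$. \qed

\subsection{Proofs related to Section \ref{sec_mallows}}\label{ssec_mallows}

\begin{proof}[Proof of Lemma \ref{lem_coupling}]
Let $\Omega$ be the set of elements of $S_b$ having the given prefix. For $k<m$, let $\tau_k$ exchange the values $v_k$ and $v_{k+1}$. These values occupy positions $j\geq i$ and are at most $b_i\leq b_j$, so $\tau_k$ is an involution of $\Omega$.

Every value strictly between $v_k$ and $v_{k+1}$ belongs to the prefix, and so lies to the left of both. The exchange therefore affects only the inversion formed by these two values, and it multiplies the weight by $\rho$ or by $1/\rho$. On $\{x\in\Omega:x(i)=v_k\}$, the factor is always $\rho$, by our choice of ordering. Thus $p_{k+1}=\rho p_k$, and $\tau_k$ exchanges the measures $\mu^k$ and $\mu^{k+1}$.

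The rest of the proof uses only this last property and the fact that the weight changes by a factor $\rho^{\pm1}$. Both are preserved if the list $v_1,\dots,v_m$ is reversed, so we may assume that $r<s$.

Let $X\sim\mu^r$, let $j_k=X^{-1}(v_k)$, and take the variables $\xi_k$ independent of $X$. First apply $\tau_r,\tau_{r+1},\dots,\tau_{s-1}$, in this order. The result has law $\mu^s$. Position $i$ now holds $v_s$, and position $j_k$ holds $v_{k-1}$ for $r<k\leq s$.

Next, for $k=s-1,s-2,\dots,r+1$, apply $\tau_{k-1}$, unless $\xi_k=1$ and the move would decrease the weight. Each such step is a Metropolis step for an involution that does not move $v_s$, so it preserves $\mu^s$. Let $Y\sim\mu^s$ be the final permutation.

Just before step $k$, the value $v_{k-1}$ is still at position $j_k$, since the earlier steps of this second stage involve only $v_k,\dots,v_{s-1}$. If $\xi_k=0$, the move is performed and returns $v_k$ to position $j_k$. The later steps involve only $v_r,\dots,v_{k-1}$, so $Y^{-1}(v_k)=X^{-1}(v_k)$. Values outside $\{v_r,\dots,v_s\}$ are never moved, and $\xi_r=\xi_s=1$.
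\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_rank}]
For positive $a,c$, let $\Psi(a,c)=a\log(a/c)-a+c$. Recall that
\[ \Ent_p(F)=\min_{c>0}\sum_rp_r\Psi(F_r,c),\qquad0\leq\Psi(a,c)\leq\frac{(a-c)^2}c . \]
For $d>0$, we have the identity
\[ \Psi(a,c)=\Psi(a,d)+\Psi(d,c)+d\Bigl(1-\frac ad\Bigr)\log\frac cd . \]
If $a\leq2d$, then \eqref{eq_young} bounds the last term by $d\,\psi(\log(c/d))+(a-d)^2/d$. Since $d\,\psi(\log(c/d))=\Psi(d,c)$, we get
\begin{equation}\label{eq_three}
\Psi(a,c)\leq2\Psi(d,c)+2\frac{(a-d)^2}d .
\end{equation}

Write $D_{rs}=(F_r-F_s)^2/(F_r\wedge F_s)$ and $R(c)=\sum_rp_r\Psi(F_r,c)$. For $r>W$, apply \eqref{eq_three} with $a=F_r$ and $d=F_{r-W}$, and use $p_r\leq p_{r-W}/4$. This gives
\[ R(c)\leq\sum_{r\leq w}p_r\Psi(F_r,c)+\frac12R(c)+2\sum_{r>W}p_rD_{r,r-W}. \]
Take $c=F_s$ and average over $s\leq w$. We obtain
\[ \Ent_p(F)\leq\frac2w\sum_{r<s\leq w}(p_r+p_s)D_{rs}+4\sum_{r>W}p_rD_{r,r-W}. \]
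For $r<s\leq w$, we have $p_s\leq p_r\leq4p_s$, so that $p_r+p_s\leq5(p_r\wedge p_s)$. For $r>W$, we have $p_r=p_r\wedge p_{r-W}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_step}]
Fix $i$ and the prefix. Set
\[ F_r=\mu^r(e^h),\qquad p'_r=\frac{p_rF_r}{p(F)},\qquad M_k(r)=\frac{\mu^r(\beta_{v_k}e^h)}{F_r}. \]
Then $p'_r=\nu(\sigma(i)=v_r\mid\cF_{i-1})$, and $M_k(r)$ is the value of $M_{i,v_k}$ when $\sigma(i)=v_r$.

\medskip\noindent\underline{Step 1: comparing nearby ranks.}
Let $0<|r-s|\leq W$. By \eqref{eq_W}, or trivially if $\rho=1$, we have $\sum_k\eta^{rs}_k\leq3.4$. Hence
\[ U_{rs}:=\sum_k\eta^{rs}_kM_k(r)\leq0.034 . \]
Take $(X,Y,\xi)$ from Lemma \ref{lem_coupling}, and put $\Delta=\sum_k\xi_k\beta_{v_k}(X)$. The certificate gives $g(X)-g(Y)\leq\Delta$.

If $h=g$, then $e^{h(Y)}\geq e^{h(X)}(1-\Delta)$. As $\xi$ is independent of $X$, taking expectations gives
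\[ F_r-F_s\leq F_rU_{rs}. \]
If $h=-g$, then $e^{h(Y)}\leq e^{h(X)}e^\Delta$. Since $0\leq\beta_v\leq1/100$,
\begin{align*}
\EE[e^\Delta\mid X]&=\prod_k\Bigl(1+\eta^{rs}_k\bigl(e^{\beta_{v_k}(X)}-1\bigr)\Bigr)\\
&\leq\exp\Bigl(1.01\sum_k\eta^{rs}_k\beta_{v_k}(X)\Bigr)\leq1+1.03\sum_k\eta^{rs}_k\beta_{v_k}(X),
\end{align*}
and therefore
\[ F_s-F_r\leq1.03\,F_rU_{rs}. \]
These inequalities also hold with $r$ and $s$ exchanged. In both cases, we conclude that
\begin{equation}\label{eq_ratio}
F_r\leq1.04\,F_s\qquad\text{whenever }|r-s|\leq W,
\end{equation}
and that $|F_r-F_s|\leq1.03\max(F_rU_{rs},F_sU_{sr})$. By the Cauchy--Schwarz inequality, $U_{rs}^2\leq3.4\sum_k\eta^{rs}_kM_k(r)^2$. Since $1.03^2\times1.04\times3.4\leq4$, it follows that
\begin{equation}\label{eq_pair}
\frac{(F_r-F_s)^2}{F_r\wedge F_s}\leq4\sum_k\eta^{rs}_k\bigl(F_rM_k(r)^2+F_sM_k(s)^2\bigr).
\end{equation}

\medskip\noindent\underline{Step 2: the entropy of one step.}
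Define
\[ \omega_k(r)=\sum_{s\neq r}\frac{p_r\wedge p_s}{p_r}\,\kappa_{rs}\,\eta^{rs}_k . \]
Then $0\leq\omega_k(r)\leq\sum_{s\neq r}\kappa_{rs}\leq18$. By \eqref{eq_ratio}, Lemma \ref{lem_rank} applies, and together with \eqref{eq_pair} it gives
\begin{equation}\label{eq_onestep}
H(p'|p)=\frac{\Ent_p(F)}{p(F)}\leq4\sum_rp'_r\sum_k\omega_k(r)M_k(r)^2 .
\end{equation}

\medskip\noindent\underline{Step 3: the mean of the weights.}
Fix $k$. If $\kappa_{rs}\eta^{rs}_k>0$, then $k$ lies weakly between $r$ and $s$, and $|r-s|\leq W$. So $p_r\wedge p_s\leq p_k$ by monotonicity of $p$, and $F_r\leq1.04F_k$ by \eqref{eq_ratio}. Thus
\[ \sum_rp'_r\omega_k(r)\leq1.04\,p'_k\sum_{r\neq s}\kappa_{rs}\eta^{rs}_k . \]
Among the ordered pairs of distinct elements of $\{1,\dots,w\}$, at most $2(w-1)$ have $k$ as an endpoint, and at most $(w-1)^2/2$ have $k$ strictly between their endpoints. Among the ordered pairs at distance $W$, if there are any, the corresponding numbers are at most $4$ and $2(W-1)$. By \eqref{eq_W},
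\[ \sum_{r\neq s}\kappa_{rs}\eta^{rs}_k\leq10\,(2+0.7)+4\,(4+2.8)\leq55 . \]
Consequently,
\begin{equation}\label{eq_mean}
\sum_rp'_r\omega_k(r)\leq58\,p'_k .
\end{equation}

To conclude, set $\omega_{i,v_k}=\omega_k(r)$ on the event $\sigma(i)=v_r$, and set $\omega_{i,v}=0$ if $v$ is not available at step $i$. Then \eqref{eq_mean} is \eqref{eq_hazard}. By the chain rule for relative entropy, $H(\nu|\mu)$ is the sum over $i$ of the $\nu$-expectations of the left-hand side of \eqref{eq_onestep}. This gives \eqref{eq_step}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_carleson}]
Let $M_0^*=0$ and $M_i^*=\max_{j\leq i}M_j^2$. Then
\[ \sum_i\omega_iM_i^2\leq\sum_i\omega_iM_i^*=\sum_j(M_j^*-M_{j-1}^*)\sum_{i\geq j}\omega_i . \]
Conditioning the $j$-th term on $\cF_j$ bounds the expectation by $B\,\EE[M_n^*]$. By Doob's maximal inequality, this is at most $4B\,\EE[M_n^2]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_dev}}\label{ssec_dev}

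For (i), take $\nu_2=\mu(\cdot\mid A)$ in \eqref{eq_T}. For every $\nu$ supported on $S$,
\[ \frac1K\nu\bigl(d_T(\cdot,A)^2\bigr)-H(\nu|\mu)\leq\log\frac1{\mu(A)} . \]
The supremum of the left-hand side over $\nu$ is $\log\mu(e^{d_T(\cdot,A)^2/K})$.

Now let $f$ have a certificate $\alpha$. Taking expectations in Definition \ref{def_cert} under an optimal coupling, and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq_means}
\nu_1(f)-\nu_2(f)\leq\sqrt{K\,\nu_1(\norm\alpha^2)\bigl(H(\nu_1|\mu)+H(\nu_2|\mu)\bigr)} .
\end{equation}
For (ii), let one of the two measures be $\mu$, and let the other be $\mu$ conditioned on $\{f>\mu(f)+u\}$ or on $\{f<\mu(f)-u\}$. Recall that $H(\mu(\cdot\mid E)|\mu)=\log(1/\mu(E))$. Inequality \eqref{eq_means} shows that each of these events has probability at most $e^{-u^2/(KD^2)}$.

For (iii), let $\nu$ be supported on $S$ and write $H=H(\nu|\mu)$. Applying \eqref{eq_means} to $V$ gives
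\[ \nu(V)-\mu(V)\leq\sqrt{KH\nu(V)}\leq\frac{\nu(V)+KH}2 , \]
so that $\nu(V)\leq2\mu(V)+KH$. Applying \eqref{eq_means} to $Z$ in both directions then yields
\[ \nu(Z)-\mu(Z)\leq\sqrt{2K\mu(V)H}+KH,\qquad\mu(Z)-\nu(Z)\leq\sqrt{K\mu(V)H}. \]
If one of the two stated deviation bounds failed on an event of probability greater than $e^{-u}$, conditioning on that event would give $H<u$ and contradict the corresponding inequality above.

Finally, take $\nu_1=(1+\varepsilon(Z-\mu(Z)))\mu$ and $\nu_2=\mu$ in \eqref{eq_means}, with $\varepsilon>0$ small. Then $\nu_1(Z)-\mu(Z)=\varepsilon\var_\mu(Z)$ and $H(\nu_1|\mu)=\varepsilon^2\var_\mu(Z)/2+O(\varepsilon^3)$. Letting $\varepsilon\to0$ gives $\var_\mu(Z)\leq K\mu(V)/2$. \qed

\end{document}
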